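\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gr}[2]{\mathcal L_{#1}^{#2}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ourparagraph}[1]{\par\vspace{0.1in}\noindent\textbf{#1}}

\title{Radius Functions of Random Inscribed Polytopes\\ in All Dimensions and to All Orders}
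\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner and Nikitenko expressed the expected number of intervals of the radius function of a Poisson--Delaunay mosaic on $\Sp^n$ in terms of constants $C^n_{\ell,k}$. These constants are integrals over spaces of simplices, and their table has been computed for $n\le4$. We determine all of them in every dimension, as a contour integral in one variable and as a sum of at most two residues. They are rational for even $n$ and rational polynomials in $\pi^2$ for odd $n$. We also replace the first-order asymptotics of the expectation by an explicit series, which converges at every density and is a complete asymptotic expansion. Finally, we extend the first two terms to every closed Riemannian manifold, where the second term is a multiple of the total scalar curvature.
\end{abstract}

\section{Introduction}

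The radius function splits the Delaunay mosaic of a random set on $\Sp^n$ into intervals. By the main theorem of Edelsbrunner and Nikitenko \cite{EN18}, the expected number of intervals of type $(\ell,k)$ per point tends to the same constant, $C^n_{\ell,k}$, as in $\R^n$. In this article we compute the limit and all corrections to it, and we show how the first correction depends on the ambient space.

\ourparagraph{Motivation.}
The constants $C^n_{\ell,k}$ carry more information than the face numbers of the mosaic. They count the critical simplices and the collapses of each kind that occur while the radius grows. They also supply the weights in the mixture of Gamma distributions that describes the radius of a typical face \cite{ENR17}, so this distribution is not explicit until they are known.

Further motivation comes from two questions at the end of \cite{EN18}. One asks for the lower-order terms on the sphere. The other asks whether the resemblance to Euclidean space is special to the Fisher information metric, which is locally spherical.

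\ourparagraph{Prior work.}
Edelsbrunner, Nikitenko and Reitzner \cite{ENR17} introduced the constants and evaluated them for $n\le4$. To our knowledge, the table has not been completed in any higher dimension. Its diagonal, $\ell=k$, can be extracted from the classical formula for the Euler characteristic of a Boolean model \cite[Section 9.1]{ScWe08}, but intervals with $\ell<k$ do not contribute to the Euler characteristic. The analogous constants for slices of Voronoi tessellations were evaluated in \cite{EN19} for slices of dimension at most $2$.

The total face numbers are now well understood. Building on work with Th\"ale and Zaporozhets \cite{KTZ20}, Kabluchko \cite{Kab21} found the expected $f$-vectors of random inscribed polytopes and of typical Poisson--Voronoi cells in all dimensions; see \cite{GKT23} for slices. These results give at most $n+1$ linear relations among the $\binom{n+1}2$ constants. Our formulas resemble Kabluchko's integrals and residues, which contain the same antiderivative of a power of the sine. Such integrals also give the probabilities of the types of Radon partitions of beta-distributed points \cite{KaPa25}.

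On Riemannian manifolds, Bobrowski and Oliveira \cite{BoOl19} estimate the number of critical points of the distance function. Calka, Chapron and Enriquez \cite{CCE18} obtain a two-term expansion for the number of vertices of a Voronoi cell, which correspond to top-dimensional Delaunay simplices; see also Leibon \cite{Lei00} for surfaces. Their expansion assumes that $n+1$ points lie on at most one small geodesic sphere. In general, Delaunay mosaics on manifolds need not be triangulations, even for dense samples \cite{BDGM18}.

\ourparagraph{Concepts and notation.}
Throughout, $n\ge2$. Put $\sigma_n=2\pi^{n/2}/\Gamma(n/2)$ and $\nu_n=\sigma_n/n$, which are the measures of the unit sphere $\Sp^{n-1}$ and the unit ball $\B^n$. The Grassmannian $\Gr kn$ carries the invariant measure of total mass
$\|\Gr kn\|=\sigma_n\cdots\sigma_{n-k+1}/(\sigma_1\cdots\sigma_k)$.
We write $\gamma(a;v)=\int_0^v\tau^{a-1}e^{-\tau}\dd\tau$. For points $\uu=(u_0,\dots,u_k)$, we let $\Delta(\uu)$ be $k!$ times the $k$-dimensional volume of their convex hull.

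A subset $Q$ of a finite set $X\subseteq\Sp^n$ is a \emph{Delaunay simplex} if it lies on the boundary of a cap that is smaller than a hemisphere and has no point of $X$ in its interior. The \emph{radius} of $Q$ is the geodesic radius of the smallest such cap. Generically, the simplices with a common smallest cap form an \emph{interval}, $[L,U]=\{Q\mid L\subseteq Q\subseteq U\}$, whose \emph{type} is $(\dim L,\dim U)$; see \cite{BaEd17,EN18}. For a Poisson point process, $\E[c^n_{\ell,k},\eta_0]$ and $\E[d^n_j,\eta_0]$ denote the expected numbers of intervals of type $(\ell,k)$ and of $j$-simplices with radius at most $\eta_0$. The constants of \cite{EN18,ENR17} are
\begin{equation}\label{eq:defC}
 C^n_{\ell,k}=\|\Gr kn\|\,\frac{n^{k-1}\sigma_k^{k+1}}{k(k+1)\,\sigma_n^k}\;
 \E\big[\Delta(\uu)^{n-k+1}\,\one_{k-\ell}(\uu)\big].
\end{equation}
Here the $u_i$ are independent and uniform on $\Sp^{k-1}$, and $\one_{k-\ell}(\uu)$ indicates that exactly $k-\ell$ barycentric coordinates of the origin are negative. Equivalently, exactly $k-\ell$ facets are visible from the origin.

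Our results use the following functions:
\begin{equation}\label{eq:defF}
 F(\eta)=\frac1W\int_0^\eta\sin^{n-1}t\dd t,\qquad
 w(\eta)=\big(nWF(\eta)\big)^{1/n},\qquad
 V_{p,q}(x)=(1-x)^px^q-(-1)^px^{p+q},
\end{equation}
in which $W=\int_0^\pi\sin^{n-1}t\dd t=\sigma_{n+1}/\sigma_n$. A cap of radius $\eta$ has area $\Area(\eta)=\sigma_{n+1}F(\eta)=\nu_nw(\eta)^n$. The function $F$ is entire, $w(\eta)=\eta+\dots$ extends to an odd holomorphic function near $0$, and $V_{p,q}$ has degree less than $p+q$. Finally, $\Lambda$ is the line $\frac\pi4+\ii\R$, oriented upward.

\ourparagraph{Results.}
The first theorem leaves no unevaluated geometric quantity in the expected number of intervals.

\begin{theorem}[Main Result]\label{thm:main}
Let $1\le\ell\le k\le n$, and put $V=V_{\ell+1,k-\ell}$ and $\omega(\eta)=1/(\sin^{nk-1}\eta\,\cos^{n-k+2}\eta)$. Then
\begin{equation}\label{eq:C}
 C^n_{\ell,k}=\frac{2(n-k+1)}{nk(k+1)}\binom{k+1}{\ell+1}(nW)^k\cdot I,
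 \qquad I=\frac1{2\pi\ii}\int_\Lambda V(F(\eta))\,\omega(\eta)\dd\eta .
\end{equation}
For a Poisson point process of any density $\rho>0$ on $\Sp^n$ and any $0<\eta_0\le\frac\pi2$,
\begin{equation}\label{eq:series}
 \E[c^n_{\ell,k},\eta_0]=\rho\sigma_{n+1}\,C^n_{\ell,k}
 \sum_{j=0}^\infty\frac{b_j}{(\rho\nu_n)^{2j/n}}\,\frac{\gamma(k+\frac{2j}n;v)}{\Gamma(k)},
 \qquad
 b_j=\Res_{0}\frac{\sin^{nk-1}\eta\,\cos^{n-k}\eta}{w(\eta)^{nk+2j}},
\end{equation}
in which $v=\rho\Area(\eta_0)$. The series converges absolutely. Dropping the terms with $j\ge J$ causes an error $O(\rho^{1-2J/n})$, uniformly in $\eta_0$.
\end{theorem}

\noindent\textsc{Remarks.}
(1a) The $b_j$ are rational, with $b_0=1$ and $b_1=-\frac{n^2+n-2k}{2(n+2)}<0$. The term $j=0$ gives the asymptotic formula of \cite{EN18}, and the other terms answer the question about lower orders. In particular, the total number of intervals of each type falls short of the Euclidean prediction by a relative amount of exact order $\rho^{-2/n}$.

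(1b) An interval of type $(\ell,k)$ contains $\binom{k-\ell}{k-j}$ simplices of dimension $j$. The theorem thus also determines the distribution of the radius of the typical $j$-simplex, on $\Sp^n$ and, through \cite{ENR17}, in $\R^n$.

\medskip
The contour integral can be evaluated by a finite computation with power series.

\begin{corollary}[Residues]\label{cor:res}
If $n$ is even, then $I=\frac12\Res_0V(F)\,\omega$, and $C^n_{\ell,k}$ is rational. If $n$ is odd and $T$ is a rational polynomial with $T(x+1)-T(x)=V(x)$, then
\begin{equation}\label{eq:odd}
 I=\Res_0T(F+1)\,\omega+\Res_{\pi/2}T(F)\,\omega ,
\end{equation}
and $C^n_{\ell,k}$ is a polynomial in $\pi^2$ of degree at most $k/2$ with rational coefficients.
\end{corollary}

\noindent\textsc{Remark.}
(2a) The corollary gives $C^3_{1,3}=\frac{69}{560}\pi^2$ and $C^4_{1,4}=\frac53$, in agreement with the table in \cite{ENR17}. In the next dimension it gives, for example,
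\[
 C^5_{1,2}=\tfrac{675}{128}\pi^2-40,\qquad
 C^5_{1,3}=25-\tfrac{61275}{36608}\pi^2,\qquad
 C^5_{2,3}=\tfrac{1575}{128}\pi^2-50 .
\]
Table \ref{tbl:five} lists all values for $n=5$.

\begin{table}[hbt]
\centering
\begin{tabular}{r|rrrrr}
 $C^5_{\ell,k}$&$k=1$&$2$&$3$&$4$&$5$\\\hline
 $\ell=1$&16.00&12.05&8.48&5.29&2.47\\
 $2$&&57.35&71.44&58.46&31.31\\
 $3$&&&85.72&118.62&77.71\\
 $4$&&&&58.42&60.20\\
 $5$&&&&&15.05
\end{tabular}
\caption{The constants in five dimensions, rounded.}\label{tbl:five}
\end{table}

Our last result replaces the sphere by an arbitrary closed manifold. The definitions of simplices and intervals in this setting are given in Section \ref{sec:3}.

\begin{theorem}[Riemannian Manifolds]\label{thm:riem}
Let $M$ be a closed connected smooth Riemannian $n$-manifold with scalar curvature $\Scal$, and consider a Poisson point process of density $\rho$ on $M$. Let $1\le\ell\le k\le n$ and $\bar v=\rho\nu_n\eta_0^n$. As $\rho\to\infty$, uniformly in $0<\eta_0\le\infty$,
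\begin{equation}\label{eq:riem}
 \E[c^n_{\ell,k},\eta_0]=\frac{\rho\,C^n_{\ell,k}}{\Gamma(k)}
 \left[\gamma(k;\bar v)\Vol(M)-\frac{\Theta_k(\bar v)}{(\rho\nu_n)^{2/n}}\int_M\Scal\right]+O(\rho^{1-4/n}),
\end{equation}
in which
\[
 \Theta_k(\bar v)=\frac{n^2+n-2k}{2n(n-1)(n+2)}\,\gamma(k+\tfrac2n;\bar v)+\frac{\bar v^{\,k+2/n}e^{-\bar v}}{6(n+2)},
\]
and the last term is $0$ for $\bar v=\infty$. Furthermore, for $1\le j\le n$,
\begin{equation}\label{eq:riemd}
 \E[d^n_j,\eta_0]=\sum_{k=j}^n\sum_{\ell=1}^j\binom{k-\ell}{k-j}\E[c^n_{\ell,k},\eta_0]+O(\rho^{1-4/n}).
\end{equation}
\end{theorem}

\noindent\textsc{Remark.}
(3a) For $j=n$ and $\eta_0=\infty$, this is the integrated form of the expansion in \cite{CCE18}, now without hypotheses on circumscribed spheres and with the error improved from $o(\rho^{1-2/n})$ to $O(\rho^{1-4/n})$.

\ourparagraph{Outline.}
Section \ref{sec:2} proves a formula for random simplices, which is our principal tool. Section \ref{sec:3} collects the known results we need. Section \ref{sec:4} proves Theorem \ref{thm:main} and Corollary \ref{cor:res}, and Section \ref{sec:5} proves Theorem \ref{thm:riem}. Section \ref{sec:6} lists open questions.

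\section{Visibility Formula for Beta Simplices}\label{sec:2}

We compute the expectation in \eqref{eq:defC} for a larger family of distributions. For $\beta>-1$, the \emph{beta distribution} on $\B^k$ has density proportional to $(1-\|y\|^2)^\beta$. For $\beta=-1$ it is the weak limit of these, namely the uniform distribution on $\Sp^{k-1}$.

Given $p+q=k+1$, let $\one_{p,q}(x;\yy)$ indicate that $\yy=(y_0,\dots,y_k)$ is affinely independent, that the first $p$ barycentric coordinates of $x$ with respect to $\yy$ are positive, and that the last $q$ are negative. In this section only, $n$ may be any real number at least $2$. We then define $F$ on the strip $0<\operatorname{Re}\eta<\frac\pi2$ by \eqref{eq:defF}, with principal branches of all powers.

\begin{theorem}[Visibility Formula]\label{thm:vis}
Let $k,m\ge1$ be integers, let $\beta\ge-1$, and suppose that $n=m+k+1+2\beta\ge2$. Put $N=m+k+1$ and $\alpha=(n-1)(k+1)-m+1$. If $y_0,\dots,y_k$ are independent and beta-distributed in $\B^k$, then
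\begin{equation}\label{eq:vis}
 \E\big[\Delta(\yy)^m\one_{p,q}(0;\yy)\big]
 =\frac{m!\,\sigma_N}{(2\pi)^m\|\Gr kN\|}\left(\frac{\sigma_{n+1}}{\sigma_{n-m+1}}\right)^{k+1}
 \frac1{2\pi\ii}\int_\Lambda\frac{V_{p,q}(F(\eta))}{\sin^\alpha\eta\,\cos^{m+1}\eta}\dd\eta .
\end{equation}
\end{theorem}

The proof lifts the points to $\R^N$, where the power of the volume turns into a Jacobian. This device is familiar from the canonical decomposition of Ruben and Miles \cite{RuMi80}. We then take the barycentric coordinates as variables of integration. Once they are fixed, we have a sum of independent isotropic vectors, which we treat by Fourier transform, as in Kluyver's analysis of random flights \cite{Klu06}.

We first record a growth estimate. As $|\operatorname{Im}\eta|\to\infty$ with bounded real part, $F(\eta)=O(e^{(n-1)|\operatorname{Im}\eta|})$. Since $\alpha+m+1=(n-1)(k+1)+2$, this gives
\begin{equation}\label{eq:growth}
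 \frac{F(\eta)^j}{\sin^\alpha\eta\,\cos^{m+1}\eta}=O\big(e^{-2|\operatorname{Im}\eta|}\big)
 \qquad\text{for }0\le j\le k+1,
\end{equation}
locally uniformly in $n\ge2$.

\begin{proof}
Until the last step, we assume $\beta>-1$. Let $f(y)=(1-\|y\|^2)^\beta$ for $\|y\|<1$ and $f(y)=0$ otherwise. Its integral over $\R^j$ is $\kappa_j=\pi^{j/2}\Gamma(\beta+1)/\Gamma(\beta+1+\frac j2)$, so that
\begin{equation}\label{eq:kappa}
 \kappa_{N-1}/\kappa_k=\sigma_{n+1}/\sigma_{n-m+1}.
\end{equation}
The Poisson kernel
$K_\ee(x)=(2\pi)^{-N}\int_{\R^N}e^{-\ee\|\xi\|}e^{\ii\langle\xi,x\rangle}\dd\xi$
is a rotation-invariant probability density on $\R^N$ that concentrates at $0$ as $\ee\downarrow0$. Let $\mathcal O=(0,\infty)^p\times(-\infty,0)^q$. Let $\mathcal O_1$ be its section by $\lambda_0+\dots+\lambda_k=1$, with the measure $\dd\lambda=\dd\lambda_1\cdots\dd\lambda_k$. We evaluate the limit of
\[
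 Z_\ee=\int_{\mathcal O_1}\int_{(\R^N)^{k+1}}K_\ee\Big(\sum_i\lambda_iy_i\Big)\prod_if(y_i)\dd\yy\dd\lambda
\]
in two ways.

\emph{Step 1: geometry.}
The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{ScWe08} states that, for measurable $g\ge0$,
\[
 \int_{(\R^N)^{k+1}}g(\yy)\dd\yy=\int_{\Gr kN}\int_{P^\perp}\int_{P^{k+1}}g(h+\yy)\,\Delta(\yy)^{N-k}\dd\yy\dd h\dd P .
\]
Apply it to $Z_\ee$, noting that $N-k=m+1$ and that all planes $P$ contribute equally. Substitute $x=\sum_i\lambda_iy_i\in P$, for which $\dd x=\Delta(\yy)\dd\lambda$, and rescale the $y_i$ by $r=(1-\|h\|^2)^{1/2}$. We get $Z_\ee=\|\Gr kN\|\int_{\R^N}K_\ee G$, in which $G(h+x)=0$ for $\|h\|\ge1$ and
\[
 G(h+x)=r^{km+(k+1)(k+2\beta)}\int_{(\B^k)^{k+1}}\Delta(\yy)^m\,\one_{p,q}(x/r;\yy)\prod_if(y_i)\dd\yy
\]
otherwise. The exponent of $r$ equals $(k+1)(n-1)-m$. It is non-negative because $n-1\ge\max\{1,m-1\}$, so $G$ is bounded. For almost every $\yy$, no barycentric coordinate of the origin vanishes, so $G$ is continuous at $0$ by dominated convergence. Hence
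\begin{equation}\label{eq:first}
 \lim_{\ee\downarrow0}Z_\ee=\|\Gr kN\|\,\kappa_k^{k+1}\;\E\big[\Delta(\yy)^m\one_{p,q}(0;\yy)\big].
\end{equation}

\emph{Step 2: Fourier transform.}
Integrating over the hyperplanes orthogonal to $\xi$, and using $\beta+\frac{N-1}2=\frac{n-1}2$, we find
\[
 \int_{\R^N}f(y)e^{\ii\langle\xi,y\rangle}\dd y=\kappa_{N-1}\psi(\|\xi\|),
 \qquad\psi(\mu)=\int_{-1}^1(1-t^2)^{\frac{n-1}2}e^{\ii\mu t}\dd t .
\]
The even function $\psi$ is a constant multiple of $J_{n/2}(|\mu|)/|\mu|^{n/2}$, with $J_{n/2}$ the Bessel function. It is thus $O((1+|\mu|)^{-(n+1)/2})$ and integrable.

Insert the definition of $K_\ee$ into $Z_\ee$, pass to polar coordinates with $S=\|\xi\|$, and substitute $\mu=S\lambda$. Then $S=\sum_i\mu_i$ and $\dd\mu=S^k\dd S\dd\lambda$. Since $N-1-k=m$, we obtain the absolutely convergent integral
\[
 Z_\ee=\frac{\sigma_N\kappa_{N-1}^{k+1}}{(2\pi)^N}\int_{\mathcal O}S_+^me^{-\ee S}\prod_i\psi(\mu_i)\dd\mu ,
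\]
in which $S_+=\max\{S,0\}$. The variables are separated by the identity
$S_+^me^{-\ee S}=\frac{m!}{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}e^{sS}(\ee+s)^{-m-1}\dd s$,
whose integral converges absolutely because $m\ge1$. With $A(s)=\int_0^\infty e^{-s\mu}\psi(\mu)\dd\mu$, Fubini's theorem yields
\begin{equation}\label{eq:second}
 Z_\ee=\frac{m!\,\sigma_N\kappa_{N-1}^{k+1}}{(2\pi)^N}\cdot\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{A(-s)^pA(s)^q}{(\ee+s)^{m+1}}\dd s .
\end{equation}

\emph{Step 3: moving the contour.}
The function $A$ is bounded and continuous on $\operatorname{Re}s\ge0$ and holomorphic in the interior. On the imaginary axis, Fourier inversion gives
\begin{equation}\label{eq:jump}
 A(s)+A(-s)=\begin{cases}2\pi(1+s^2)^{\frac{n-1}2}&\text{if }|s|\le1,\\0&\text{if }|s|\ge1.\end{cases}
\end{equation}
Closing the contour to the right shows that $A(s)^{k+1}(\ee+s)^{-m-1}$ has integral zero along this axis. We may therefore subtract $(-1)^pA(s)^{k+1}$ from the numerator in \eqref{eq:second}. By \eqref{eq:jump}, the new numerator vanishes for $|s|\ge1$, and for $|s|\le1$ it equals
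\[
 Y(s)=\big(2\pi(1+s^2)^{\frac{n-1}2}-A(s)\big)^pA(s)^q-(-1)^pA(s)^{k+1}.
\]
This expression is continuous on the closed right half of the unit disk and holomorphic inside. We can thus replace the segment from $-\ii$ to $\ii$ by the right unit semicircle, $\mathcal C$, with the same endpoints. Since $\mathcal C$ avoids $0$, we can then let $\ee\downarrow0$:
\begin{equation}\label{eq:third}
 \lim_{\ee\downarrow0}Z_\ee=\frac{m!\,\sigma_N\kappa_{N-1}^{k+1}}{(2\pi)^N}\cdot\frac1{2\pi\ii}\int_{\mathcal C}\frac{Y(s)}{s^{m+1}}\dd s .
\end{equation}

\emph{Step 4: identifying $A$.}
For $s>0$, we have $A(s)=\int_{-1}^1(1-t^2)^{\frac{n-1}2}(s+\ii t)^{-1}\dd t$. Integrating
\[
 \frac{\mathrm d}{\mathrm dt}\,\frac{\ii(1-t^2)^{\frac{n+1}2}}{s+\ii t}
 =(1-t^2)^{\frac{n-1}2}\left[-n+\frac{(n-1)s}{s+\ii t}+\frac{1+s^2}{(s+\ii t)^2}\right]
\]
over $[-1,1]$ gives $(n-1)sA(s)-(1+s^2)A'(s)=n\psi(0)$. For $0<\eta<\frac\pi2$, this says that $\sin^{n-1}\eta\cdot A(\cot\eta)$ has derivative $n\psi(0)\sin^{n-1}\eta$. The function tends to $0$ as $\eta\downarrow0$, so it is a multiple of $F$. As $A(0)=\pi$ by \eqref{eq:jump} and $F(\frac\pi2)=\frac12$, we conclude that
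\[
 A(\cot\eta)=\frac{2\pi F(\eta)}{\sin^{n-1}\eta},\qquad
 Y(\cot\eta)=\frac{(2\pi)^{k+1}V_{p,q}(F(\eta))}{\sin^{(n-1)(k+1)}\eta}.
\]
The cotangent maps the strip $0<\operatorname{Re}\eta<\frac\pi2$ conformally onto the right half-plane, so both identities hold throughout the strip. It maps $\Lambda$ to $\mathcal C$ with reversed orientation, and $\dd s=-\sin^{-2}\eta\dd\eta$. The integral in \eqref{eq:third} is therefore $(2\pi)^{k+1}$ times the integral in \eqref{eq:vis}. Comparing with \eqref{eq:first} and using \eqref{eq:kappa} proves \eqref{eq:vis} for $\beta>-1$.

\emph{Step 5: the sphere.}
Let $\beta\downarrow-1$ with $k$ and $m$ fixed. The right-hand side of \eqref{eq:vis} converges to its value at $\beta=-1$ by \eqref{eq:growth} and dominated convergence. The function $\Delta(\yy)^m\one_{p,q}(0;\yy)$ is bounded. It can be discontinuous only where $\Delta(\yy)>0$ and a barycentric coordinate of the origin vanishes, which is a null set for uniform points on $\Sp^{k-1}$. The left-hand side thus converges to its value at $\beta=-1$ by weak convergence.
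\end{proof}

\noindent\textsc{Remark.}
(4a) For a $d$-dimensional slice of a Poisson--Voronoi tessellation in $\R^n$, the numbers of intervals are expressed in \cite{EN19} through expectations of the form \eqref{eq:vis}, with $m=d-k+1$ and $\beta=(n-d-2)/2$. Theorem \ref{thm:vis} evaluates these expectations for all $d$ and $n$.

\section{Background}\label{sec:3}

This section states the results we take from the literature and extends the definitions to manifolds.

\ourparagraph{The integral equation on the sphere.}
After the substitution $t=\sin^2\eta$, the first part of \cite[Theorem 1]{EN18} reads
\begin{equation}\label{eq:EN}
 \E[c^n_{\ell,k},\eta_0]=\rho\sigma_{n+1}C^n_{\ell,k}\,\frac{n(\rho\nu_n)^k}{\Gamma(k)}
 \int_0^{\eta_0}\sin^{nk-1}\eta\,\cos^{n-k}\eta\;e^{-\rho\Area(\eta)}\dd\eta ,
\end{equation}
for $1\le\ell\le k\le n$ and $\eta_0<\frac\pi2$. All radii are less than $\frac\pi2$, so the case $\eta_0=\frac\pi2$ follows by monotone convergence.

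\ourparagraph{Circumscribed spheres in Euclidean space.}
For $1\le k\le n$, let $\mathcal U_k$ be the manifold of affinely independent tuples $\uu$ of $k+1$ unit vectors in $\R^n$ whose affine hull, $P$, contains the origin. Give it the measure $\dd\chi=\Delta(\uu)^{n-k+1}\dd\uu\dd P$, in which each $u_i$ ranges over the unit sphere of $P\in\Gr kn$. This measure is invariant under the orthogonal group, so it makes sense in any $n$-dimensional Euclidean vector space. The spherical Blaschke--Petkantschin formula of \cite{ENR17} states that, for measurable $g\ge0$,
\begin{equation}\label{eq:BP}
 \int_{(\R^n)^{k+1}}g(\xx)\dd\xx=\int_{\R^n}\int_0^\infty\int_{\mathcal U_k}g(z+r\uu)\,r^{nk-1}\dd\chi\dd r\dd z .
\end{equation}
Let $\lambda_0,\dots,\lambda_k$ be the barycentric coordinates of the origin with respect to $\uu$, and put $\|\lambda\|=\sum_i|\lambda_i|$. By Cramer's rule, $\|\lambda\|\le\const/\Delta(\uu)$. If $\mathcal U_{\ell,k}$ is the set of tuples with $\ell+1$ positive and $k-\ell$ negative coordinates, then \eqref{eq:defC} is equivalent to
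\begin{equation}\label{eq:mass}
 \chi(\mathcal U_{\ell,k})=(k+1)!\,n\nu_n^k\,C^n_{\ell,k}/\Gamma(k).
\end{equation}

\ourparagraph{Delaunay mosaics on manifolds.}
Let $X$ be a finite subset of a closed Riemannian manifold $M$ with distance $d$. A non-empty set $Q\subseteq X$ is a \emph{Delaunay simplex} of dimension $|Q|-1$ if there is a point $z$ with $d(z,x)=d(z,X)$ for all $x\in Q$. If $z$ minimizes $r=d(z,X)$ among such points, we call $(z,r)$ a \emph{circumball} of $Q$ and $r$ its \emph{radius}. A simplex may have several circumballs. We call $[L,U]$ an \emph{interval} of radius $r$ if it is the set of all simplices for which some fixed $(z,r)$ is a circumball. On $\Sp^n$, these notions agree with the earlier ones for radii below $\frac\pi2$.

Let $x=\exp_zy$, with $\|y\|$ less than the injectivity radius. We write $\theta(y)$ for the Jacobian of $\exp_z$ at $y$, and $H(y)$ for the Hessian at $z$ of $\frac12d(\cdot,x)^2$, whose gradient at $z$ is $-y$. The operator $H(y)$ is symmetric and satisfies $H(y)y=y$. We use the standard consequences of the Jacobi equation,
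\begin{align}
 \theta(y)&=1-\tfrac16\Ric(y,y)+\theta_3(y)+O(\|y\|^4),\label{eq:theta}\\
 H(y)&=\mathrm{Id}-\tfrac13R(\cdot,y)y+H_3(y)+O(\|y\|^4),\label{eq:H}\\
 \Vol B(z,r)&=\nu_nr^n\Big(1-\tfrac{\Scal(z)}{6(n+2)}r^2+O(r^4)\Big);\label{eq:ball}
\end{align}
see \cite{Gra73} for the first and the last. Here $\theta_3$ and $H_3$ are homogeneous cubic polynomials in $y$, and $\langle R(e,u)u,e\rangle$ is the sectional curvature for orthonormal $e,u$. By compactness, the errors are uniform in $z$.

\ourparagraph{Poisson point process.}
We use the Slivnyak--Mecke formula \cite[Corollary 3.2.3]{ScWe08}. For a process $X$ of density $\rho$ on $M$ and measurable $g\ge0$, the expected sum of $g(\xx,X)$ over all $(k+1)$-tuples of distinct points of $X$ is $\rho^{k+1}\int_{M^{k+1}}\E[g(\xx,X\cup\xx)]\dd\xx$.

\section{Proof of Main Result}\label{sec:4}

We first specialize Theorem \ref{thm:vis} to get the constants, and we then expand the integral in \eqref{eq:EN}.

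\subsection{The Constants}

\ourparagraph{The contour integral.}
Apply Theorem \ref{thm:vis} with $\beta=-1$, $m=n-k+1$, $p=\ell+1$ and $q=k-\ell$. Then $N=n+2$, $\alpha=nk-1$ and $\sigma_{n-m+1}=\sigma_k$. By symmetry, the expectation in \eqref{eq:defC} is $\binom{k+1}{\ell+1}$ times the one in \eqref{eq:vis}. Thus
\[
 C^n_{\ell,k}=\frac{n^{k-1}\sigma_{n+1}^{k+1}}{k(k+1)\sigma_n^k}\binom{k+1}{\ell+1}
 \frac{m!\,\sigma_{n+2}\|\Gr kn\|}{(2\pi)^m\|\Gr k{n+2}\|}\cdot I .
\]
We have $\|\Gr kn\|/\|\Gr k{n+2}\|=\sigma_m\sigma_{m+1}/(\sigma_{n+1}\sigma_{n+2})$, and the duplication formula for the Gamma function gives $\sigma_m\sigma_{m+1}=2(2\pi)^m/(m-1)!$. The last fraction is therefore $2m/\sigma_{n+1}$. With $W=\sigma_{n+1}/\sigma_n$, this proves \eqref{eq:C}.

\ourparagraph{Even dimensions.}
If $n$ is even, then $F$ is even and $\omega$ is odd. The upward integrals of $V(F)\omega$ along $\operatorname{Re}\eta=\pm\frac\pi4$ are thus negatives of each other. The only possible pole between these lines is $0$, so the residue theorem and \eqref{eq:growth} give $2I=\Res_0V(F)\omega$. The number $W$ and the Laurent coefficients of $F$ and $\omega$ at $0$ are rational, and hence so is $C^n_{\ell,k}$.

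\ourparagraph{Odd dimensions.}
If $n$ is odd, then $F(\eta+\pi)=F(\eta)+1$. Furthermore, $\omega$ has period $\pi$, because the two exponents in its definition add up to the even number $(n-1)(k+1)+2$. The function $\Psi=T(F+1)\omega$ therefore satisfies
\[
 \Psi(\eta-\pi)=T(F(\eta))\,\omega(\eta),\qquad
 \Psi(\eta)-\Psi(\eta-\pi)=V(F(\eta))\,\omega(\eta).
\]
Since $\deg T\le k+1$, the estimate \eqref{eq:growth} applies to $\Psi$. Hence $I$ is the sum of the residues of $\Psi$ between $\Lambda-\pi$ and $\Lambda$. The possible poles are $0$ and $-\frac\pi2$, which gives \eqref{eq:odd}.

For the arithmetic claim, note that $W$ is a rational multiple of $\pi$. The expansions of $WF$ at $0$ and of $W(F-\frac12)$ at $\frac\pi2$ are odd and have rational coefficients. At both points, $\omega$ has rational coefficients and parity $(-1)^{k+1}$. Write $T(F+1)$ in powers of $F$, and $T(F)$ in powers of $F-\frac12$. The $j$-th power contributes a rational multiple of $W^{-j}$ to \eqref{eq:odd}, which is zero unless $j\equiv k\pmod2$. As $j\le k+1$, multiplication by $W^k$ leaves only even powers of $\pi$ with exponents between $0$ and $k$. This completes the proof of Corollary \ref{cor:res}.

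\subsection{The Series}

\ourparagraph{Change of variables.}
Let $\eta(w)$ be the inverse of $w(\eta)$, and put
\[
 g(w)=\big(\sin\eta(w)/w\big)^{n(k-1)}\cos^{n-k}\eta(w).
\]
This function is even and holomorphic near $0$. From $\sin^{n-1}\eta\dd\eta=w^{n-1}\dd w$ we get
\begin{equation}\label{eq:form}
 \sin^{nk-1}\eta\,\cos^{n-k}\eta\dd\eta=w^{nk-1}g(w)\dd w .
\end{equation}
Dividing by $w^{nk+2j}$ and taking residues shows that $g(w)=\sum_jb_jw^{2j}$. Since $w=\eta-\frac{n-1}{6(n+2)}\eta^3+\dots$, we have $\sin\eta/w=1-\frac{w^2}{2(n+2)}+\dots$. Hence $b_1=-\frac{n(k-1)}{2(n+2)}-\frac{n-k}2$, which is the value in Remark (1a). With \eqref{eq:form} and $\tau=\rho\nu_nw^n$, equation \eqref{eq:EN} becomes
\begin{equation}\label{eq:tau}
 \E[c^n_{\ell,k},\eta_0]=\frac{\rho\sigma_{n+1}C^n_{\ell,k}}{\Gamma(k)}\int_0^v\tau^{k-1}e^{-\tau}\,g\big((\tau/\rho\nu_n)^{1/n}\big)\dd\tau .
\end{equation}

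\ourparagraph{Radius of convergence.}
Let $w_*=(nW)^{1/n}$, so that $F(\eta(w))=(w/w_*)^n$. We claim that $\eta(w)$ extends holomorphically to the disk $|w|<w_*$. It suffices to continue it along each ray from $0$.

Suppose it has been continued along a ray up to, but not including, a point $w_1$ with $0<|w_1|<w_*$. Near $w_1$, the value $(w/w_*)^n$ stays away from $\Z$. Since $F(\pi\Z)\subseteq\Z$ and $|F'|$ has period $\pi$, the point $\eta(w)$ stays away from $\pi\Z$. So $|\sin\eta(w)|$ is bounded below, and $\eta'(w)=(w/\sin\eta(w))^{n-1}$ is bounded. It follows that $\eta(w)$ has a finite limit at $w_1$, at which $F'\ne0$. The inverse function theorem continues $\eta$ past $w_1$, which proves the claim.

Thus $\sum_jb_jw^{2j}$ converges for $|w|<w_*$. Because $F(\frac\pi2)=\frac12$, the argument of $g$ in \eqref{eq:tau} is at most $2^{-1/n}w_*$. On this range, the power series converges absolutely and uniformly, and termwise integration gives \eqref{eq:series}. On the same range, $|\sum_{j\ge J}b_jw^{2j}|\le\const\cdot w^{2J}$. The terms with $j\ge J$ therefore contribute at most $\const\cdot\rho^{1-2J/n}\,\Gamma(k+\frac{2J}n)$, whatever the value of $\eta_0$. This completes the proof of Theorem \ref{thm:main}.

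\section{Extension to Riemannian Manifolds}\label{sec:5}

On a general manifold, the intervals need not partition the mosaic. We therefore count solutions of the first-order conditions for a circumball, and we then show that almost all of them correspond to intervals.

Fix $r_*>0$ such that $3r_*$ is less than the injectivity radius and $\Vol B(z,r)\ge\frac12\nu_nr^n$ for all $z$ and all $r\le r_*$. Implicit constants depend only on $M$. For $1\le k\le n$, a \emph{$k$-configuration} is a triple $(z,r,\uu)$ with $z\in M$, $0<r<r_*$, and $\uu\in\mathcal U_k$ taken in $T_zM$. Its \emph{vertices} are $x_i=\exp_z(ru_i)$, and its \emph{type} is $(\ell,k)$ if $\uu\in\mathcal U_{\ell,k}$. It is \emph{realized} if its vertices are precisely the points of $X$ in the closed ball $B(z,r)$. We count realized configurations up to the order of their vertices. Note that $\ell\ge1$: if $\lambda_0$ were the only positive coordinate, then $\lambda_0>\sum_{i\ge1}|\lambda_i|$, contradicting $\sum_i\lambda_iu_i=0$.

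\subsection{Counting Configurations}

The following formula is exact. For related Jacobian computations, see \cite{BoOl19} and, for $k=n$, \cite{CCE18}.

\begin{lemma}[Jacobian]\label{lem:jac}
Let $\mathcal A$ be a measurable set of $k$-configurations that is invariant under reordering the vertices. The expected number of realized configurations in $\mathcal A$ is
\begin{equation}\label{eq:count}
 \frac{\rho^{k+1}}{(k+1)!}\int_{\mathcal A}e^{-\rho\Vol B(z,r)}\,r^{nk-1}\,\mathcal J\dd\chi\dd r\dd z,
 \qquad\mathcal J=|\det(\mathrm{Id}+D)|\prod_i\theta(ru_i).
\end{equation}
Here $D$ is the restriction to $P^\perp$ of $\Pi\sum_i\lambda_i(H(ru_i)-\mathrm{Id})$, and $\Pi$ is the orthogonal projection onto $P^\perp$. For $k=n$, the determinant is $1$.
\end{lemma}

\begin{proof}
By the Slivnyak--Mecke formula and the area formula, it suffices to show that the map $(z,r,\uu)\mapsto\xx$ has Jacobian $\mathcal J$ with respect to $r^{nk-1}\dd\chi\dd r\dd z$. Injectivity is not needed, since we count configurations and not their vertex sets.

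Put $y_i=ru_i$ and $H_i=H(y_i)$. Trivialize the tangent bundle near $z$ by parallel transport along the geodesics that start at $z$. Since $y_i$ is minus the gradient of $\frac12d(\cdot,x_i)^2$, the differential of our map is
\[
 \delta x_i=(\mathrm d\exp_z)_{y_i}\,(\delta y_i+H_i\,\delta z).
\]
Here $\delta\yy$ ranges over the $nk$-dimensional tangent space, $\mathcal T$, of the manifold of tuples $r\uu$. The differentials of $\exp_z$ contribute $\prod_i\theta(y_i)$. It remains to consider the linear map $(\delta z,\delta\yy)\mapsto(\delta y_i+H_i\,\delta z)_i$. By \eqref{eq:BP}, its Jacobian is $1$ if every $H_i$ is replaced by the identity.

Differentiating $\|y_i\|^2=\|y_0\|^2$ and $\sum_i\lambda_iy_i=0$ shows that $\mathcal T$ lies in the kernel of
\[
 \Xi(a_0,\dots,a_k)=\Big(\big(\langle a_i,y_i\rangle-\langle a_0,y_0\rangle\big)_{i=1}^k,\ \Pi\sum_i\lambda_ia_i\Big)\in\R^k\times P^\perp .
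\]
The restriction of $\Xi$ to the diagonal $a_0=\dots=a_k$ is an isomorphism, so $\mathcal T$ is the whole kernel. Our linear map is the inclusion on $\mathcal T$. Up to a factor independent of the $H_i$, its determinant is therefore that of
\[
 \delta z\mapsto\Xi\big((H_i\,\delta z)_i\big)=\Big(\big(\langle\delta z,y_i-y_0\rangle\big)_{i=1}^k,\ \Pi\sum_i\lambda_iH_i\,\delta z\Big),
\]
where we used the symmetry of $H_i$ and $H_iy_i=y_i$. The first component vanishes on $P^\perp$ and does not involve the $H_i$. The matrix is thus block triangular, and the only diagonal block that depends on the $H_i$ is $\mathrm{Id}+D$.
\end{proof}

\ourparagraph{Averaging the Jacobian.}
We claim that, uniformly in $z$,
\begin{equation}\label{eq:avg}
 \int_{\mathcal U_{\ell,k}}\mathcal J\dd\chi=\chi(\mathcal U_{\ell,k})\big(1-a\Scal(z)r^2\big)+O(r^4),
 \qquad a=\frac{k+1}{6n}+\frac{n-k}{3n(n-1)} .
\end{equation}
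The difficulty is that $D$ is unbounded: \eqref{eq:H} gives only $\|D\|\le\const\cdot r^2/\Delta(\uu)$. For $k<n$, distinguishing $\|D\|\le\frac12$ from $\|D\|>\frac12$, we have
\[
 \big|\,|\det(\mathrm{Id}+D)|-1-\tr D\,\big|\le\const\cdot\big(\|D\|^2+\|D\|^{n-k+1}\big).
\]
The density of $\chi$ is $\Delta^{n-k+1}$, with $n-k+1\ge2$, so the right-hand side has integral $O(r^4)$. For the same reason, every term of size $r^4/\Delta$ has integral $O(r^4)$. For $k=n$, there is no determinant to estimate. By \eqref{eq:theta} and \eqref{eq:H}, we may thus replace $\mathcal J$ by
\[
 1-\frac{r^2}6\sum_i\Ric(u_i,u_i)-\frac{r^2}3\sum_i\lambda_i\sum_e\langle R(e,u_i)u_i,e\rangle+(\text{terms in }r^3),
\]
in which $e$ runs through an orthonormal basis of $P^\perp$.

The orthogonal group preserves $\chi$ and $\lambda$, and hence the type, so we may average over it. The terms in $r^3$ are odd under $\uu\mapsto-\uu$ and cancel. The mean of $\Ric(u_i,u_i)$ is $\Scal/n$, and the mean of each sectional curvature is $\Scal/(n(n-1))$. Since $\sum_i\lambda_i=1$, this proves \eqref{eq:avg}.

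\ourparagraph{Integrating over the radius.}
Put $\tau=\rho\nu_nr^n$. By \eqref{eq:ball}, Taylor's theorem, and the choice of $r_*$,
\[
 e^{-\rho\Vol B(z,r)}=e^{-\tau}\Big(1+\tfrac{\Scal(z)}{6(n+2)}\,\tau r^2\Big)+O\big(r^4(\tau+\tau^2)e^{-\tau/2}\big).
\]
Insert this, \eqref{eq:avg} and \eqref{eq:mass} into \eqref{eq:count}. For $\eta_0<r_*$, the expected number of realized configurations of type $(\ell,k)$ with $r\le\eta_0$ is then
\begin{equation}\label{eq:conf}
 \frac{\rho\,C^n_{\ell,k}}{\Gamma(k)}\int_M\int_0^{\bar v}\tau^{k-1}e^{-\tau}
 \left[1+\Scal(z)\Big(\frac\tau{6(n+2)}-a\Big)\Big(\frac\tau{\rho\nu_n}\Big)^{2/n}\right]\dd\tau\dd z+O(\rho^{1-4/n}),
\end{equation}
uniformly in $\eta_0$. This equals the right-hand side of \eqref{eq:riem}, because
\[
 \gamma(s+1;\bar v)=s\gamma(s;\bar v)-\bar v^se^{-\bar v}
 \qquad\text{and}\qquad
 \frac{k+2/n}{6(n+2)}-a=-\frac{n^2+n-2k}{2n(n-1)(n+2)} .
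\]

\subsection{From Configurations to Intervals}

By \eqref{eq:H}, there is $K>0$ with $\|H(y)-\mathrm{Id}\|\le K\|y\|^2$ whenever $\|y\|\le3r_*$. Call a configuration \emph{tame} if $18K\|\lambda\|r^2\le1$, and \emph{wild} otherwise. Write $U$ for its set of vertices and $L=\{x_i\mid\lambda_i>0\}$.

\begin{lemma}[Circumballs]\label{lem:circ}
Almost surely, the following statements hold.
\begin{enumerate}
\item If $(z,r)$ is a circumball of a simplex $Q$ and $0<r<r_*$, then it belongs to a realized configuration $(z,r,\uu)$ with $L\subseteq Q\subseteq U$.
\item If $(z,r,\uu)$ is realized and tame, then $(z,r)$ is the unique circumball of every $Q\in[L,U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with general position. Suppose some points of $X$ lie at a common distance $0<r<r_*$ from a point $z$, and their preimages $y_i\in T_zM$ are affinely dependent. A minimal dependent subset consists of $j+1\le n+1$ independent vectors and one more vector on the $(j-1)$-sphere through them. Together with $z$ and $r$, such tuples form a manifold of dimension
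\[
 n+1+(j+1)(n-1)+(j-1)=n(j+2)-1 .
\]
Its image in $M^{j+2}$ is a null set, so almost surely no such dependence occurs. By Lemma \ref{lem:jac}, almost surely no realized configuration has a vanishing $\lambda_i$.

For the first statement, let $U=\{x_0,\dots,x_k\}$ consist of all points of $X$ at distance $r$ from $z$, with $x_0\in Q$. Since $r>0$, the simplex $Q$ is not a single point, so $k\ge1$. Put $f_i=\frac12d(\cdot,x_i)^2$. The point $z$ is a local minimum of $f_0$ subject to $f_i=f_0$ for $x_i\in Q$ and $f_i\ge f_0$ for $x_i\in U\setminus Q$. The gradients $y_0-y_i$ of the constraints are linearly independent. The Karush--Kuhn--Tucker conditions thus give numbers $\lambda_i$ with $\sum_i\lambda_i=1$, $\sum_i\lambda_iy_i=0$, and $\lambda_i\le0$ for $x_i\notin Q$. This is the claim.

For the second statement, consider $\Phi=\sum_i\lambda_if_i$. It has value $r^2/2$ and gradient $0$ at $z$. On $B(z,2r)$, its Hessian differs from the identity by at most $9K\|\lambda\|r^2\le\frac12$. Hence $\Phi>r^2/2$ on $B(z,2r)\setminus\{z\}$.

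Let $Q\in[L,U]$, and let $(z',r')$ be a circumball of $Q$. Then $r'\le r$, so $z'\in B(z,2r)$. We have $d(z',x_i)=r'$ if $\lambda_i>0$, because $L\subseteq Q$, and $d(z',x_i)\ge r'$ if $\lambda_i<0$. Thus $\Phi(z')\le r'^2/2\le r^2/2$, which forces $z'=z$.
\end{proof}

\begin{lemma}[Wild Configurations]\label{lem:wild}
The expected number of realized wild configurations is $O(\rho^{1-4/n})$.
\end{lemma}

\begin{proof}
Since $\rho^{k+1}\int_0^\infty r^{nk+3}e^{-\rho\nu_nr^n/2}\dd r=\const\cdot\rho^{1-4/n}$, it suffices by \eqref{eq:count} to show that the integral of $\mathcal J\dd\chi$ over the wild $\uu$ is $O(r^4)$, for fixed $z$ and $r$.

Wildness implies $\Delta\le\const\cdot r^2$. For $k<n$, this gives
\[
 \Delta^{n-k+1}\mathcal J\le\const\cdot\Delta\,(\Delta+r^2)^{n-k}=O(r^4),
\]
as required.

For $k=n$, the function $\mathcal J$ is bounded, and some index $i$ satisfies $|\lambda_i|>1/\delta$, with $\delta=18K(n+1)r^2$. Fix the other $n$ vectors, and write their affine hull as $\{\langle e,\cdot\rangle=h\}$, with $\|e\|=1$ and $0\le h<1$. The distance $t$ of $u_i$ from this hyperplane satisfies $|\lambda_i|=h/t$, so $t<\delta$. The fixed vectors lie in a ball of radius $\sqrt{1-h^2}$, so $\Delta\le\const\cdot\delta\sqrt{1-h^2}$. The set of $u_i\in\Sp^{n-1}$ with $t<\delta$ has measure at most
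\[
 \const\int_{|x|<1,\ |x-h|<\delta}\frac{\dd x}{\sqrt{1-x^2}}\le\frac{\const\cdot\delta}{\sqrt{1-h^2}} .
\]
Indeed, if $\delta\le\frac{1-h}2$, then $1-|x|\ge\frac{1-h}2$ on the domain of integration. Otherwise the integral is $O(\sqrt\delta)=O(\delta/\sqrt{1-h})$. The product of the two bounds is $O(\delta^2)=O(r^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
First let $\eta_0\le r_*/2$. By Lemma \ref{lem:circ}, each realized tame configuration gives an interval of the same type and radius, and these intervals are pairwise disjoint. Every other interval or simplex with radius in $(0,\eta_0]$ comes from a realized wild configuration. Each of the latter accounts for at most one interval and at most $2^{n+1}$ simplices. Now \eqref{eq:conf} and Lemma \ref{lem:wild} imply \eqref{eq:riem} and \eqref{eq:riemd}.

For larger radii, cover $M$ by finitely many open balls of radius $r_*/4$. If some simplex has radius greater than $r_*/2$, then one of these balls is empty. This event has probability exponentially small in $\rho$. There are at most $\const\cdot|X|^{n+1}$ simplices and intervals of the dimensions we count. By the Cauchy--Schwarz inequality, the expected number of those with radius greater than $r_*/2$ is exponentially small as well. The main terms in \eqref{eq:riem} also change by an exponentially small amount when $\eta_0$ grows beyond $r_*/2$, and the theorem follows.
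\end{proof}

\section{Discussion}\label{sec:6}

The expected number of intervals is now explicit for every type, radius, density and dimension on $\Sp^n$ and in $\R^n$, and to second order on every closed manifold. We mention three questions that this article does not settle.
\begin{itemize}
\item For fixed $k$, the constants $C^n_{\ell,k}$ describe the distribution of the number of visible facets. Is this distribution asymptotically normal as $k$ and $n$ grow? The integral \eqref{eq:C} seems suited to the saddle point method.
\item What is the coefficient of $\rho^{1-4/n}$ on a general manifold? At this order, the wild configurations may contribute, so the term could measure the failure of the mosaic to be a triangulation.
\item What is the second term if the density is not constant, or if the manifold has boundary and corners, as does the probability simplex with the Fisher information metric?
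\end{itemize}

\end{document}
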